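\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\wF}{\widetilde{\F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\I}{Im}

\title{Isogenies, refined partial Hasse invariants and the degrees of the canonical filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
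\keywords{$p$-divisible group, Hasse invariant, canonical filtration, partial degrees}
\subjclass[2020]{14L05 (primary), 11F55 (secondary)}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-divisible group with an unramified action over a $p$-adic valuation ring. Bijakowski proved that the partial degrees of a strong canonical subgroup $C$ are given by the refined partial Hasse invariants of $G$. We give a short proof of this theorem. It consists in showing that the refined conjugate filtration is equal, modulo $p$, to the image of the map induced on Dieudonn\'e modules by $G \to G/C$. The argument needs neither Raynaud group schemes nor approximations of filtrations, and applies to all canonical subgroups, strong or not. We also give brief proofs of the factorization of the $\mu$-ordinary partial Hasse invariants and of the compatibility with duality.
\end{abstract}

\maketitle

\tableofcontents

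\section*{Introduction}

Consider an elliptic curve over the ring of integers $O_K$ of a $p$-adic field, with $v(p)=1$. When its Hasse invariant has small valuation, its $p$-torsion contains a distinguished subgroup $C$ of order $p$, the canonical subgroup (\cite{Ka}). This valuation can be read from $C$: it is the degree of the Cartier dual $C^D$. Fargues established the same relation for $p$-divisible groups (\cite{Fa}).

Suppose now that a $p$-divisible group $G$ carries an action of $O_L$, where $L/\mathbb{Q}_p$ is unramified of degree $f$. Then $\omega_G$ is a sum of pieces $\omega_{G,i}$ of ranks $d_i$, indexed by $i \in \mathbb{Z}/f\mathbb{Z}$. Unless these ranks agree, the Hasse invariant vanishes. Its role is taken by the $\mu$-ordinary partial Hasse invariants $Ha_i(G)$ (\cite{GN}, \cite{He1}, \cite{BH}), and the canonical subgroup becomes a filtration, with a step of height $f\delta$ for each value $\delta$ of the $d_i$ (\cite{He2}).

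Fix such a value $\delta$, different from $0$ and from $h = \mathrm{ht}(G)/f$. To certain refinements of the Hodge filtration, called adequate, Bijakowski attaches in \cite{Bi1} sections $h_1, \dots, h_f$ of invertible sheaves, the refined partial Hasse invariants. Their first two properties hold over any base of characteristic $p$.

\begin{bigtheo}
If $d_i = \delta$, then $Ha_i(G) = h_i \cdot h_{i-1}^p \cdots h_{i-f+1}^{p^{f-1}}$. Moreover, each $h_k$ is compatible with duality.
\end{bigtheo}

The main application in \cite{Bi1} is the computation of the partial degrees of the canonical filtration. We prove it in the following form.

\begin{maintheo}
Let $G$ be a $p$-divisible group over $O_K$ with an action of $O_L$, and let $C \subset G[p]$ be a finite flat $O_L$-stable subgroup of height $f\delta$. Set $\eps_i = \deg_i C^D - \max(\delta-d_i,0)$, and assume that $\eps_i \leq 1-1/p$ for every $i$. Then, for any adequate filtration on the reduction of $G$ modulo $p$, and for every $i$,
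$$\deg_i C^D = \max(\delta-d_i,0) + v(h_i).$$
\end{maintheo}

The $\eps_i$ are non-negative, and $C$ is called canonical if their sum is less than $1/2$. The hypothesis thus holds for every canonical subgroup and every prime $p$. In \cite[Theorem 4.3.3]{Bi1}, the sum $\eps$ of the $\eps_i$ is assumed to be less than $1/(p+1)$.

The proof in \cite{Bi1} filters $C$ by Raynaud group schemes and uses their crystals to compute the $p$-th power of a determinant. It also builds from $C$ a second filtration modulo $p^{1-\eps}$, and compares it with the given one modulo $p^{1-2\eps}$ through a uniqueness estimate. We avoid all these steps by working with the isogeny $G \to G/C$. Its image $\N_i$ in the Dieudonn\'e module meets the Hodge filtration in a way that computes $\deg_i C^D$ directly. It remains to identify $\N_i$ with the refined conjugate filtration. The obstruction to passing from $i$ to $i+1$ is the Frobenius twist of a matrix killed by an element of valuation $\eps_i$, and such a twist is zero modulo $p$. The two submodules are therefore equal, and there is no error term to follow.

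\medskip

\textbf{Relation with works of other authors.} The definitions, the first theorem and the degree formula are due to Bijakowski. As far as we know, \cite{Bi1} contains the only earlier proof of the formula in this generality. The case where all the $d_i$ agree is in \cite{Bi2}, and Hernandez computed a weighted sum of the partial degrees in \cite{He2}. Like \cite{Bi1}, we take the subgroup $C$ as given.

Several ingredients are borrowed. Going through the embeddings from one with $d_i=\delta$, and bounding a kernel by a determinant, are ideas of \cite[\S 3]{Bi1}. A reduction of $\N_i$ appears in \cite[\S 4.3]{Bi1}. The maps induced on Dieudonn\'e modules by an isogeny and its complement are a standard tool, used for instance by Goren and Kassaei (\cite{GK}). That Frobenius improves congruences is classical; it underlies the constructions of Hattori (\cite{Hat}) and Nath (\cite{Na}), who obtain canonical subgroups by lifting the conjugate filtration. Our contribution is the exact equality of submodules in Theorem \ref{main}, and the short proof that it gives. For the first theorem, we reorganize the arguments of \cite{Bi1} so that the factorization becomes a single commutative square. No result of \cite{Bi1} is used in the proofs.

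\medskip

Section \ref{sec1} defines the invariants and proves the factorization. Section \ref{sec2} treats duality. Section \ref{sec3} proves the Main Theorem, and depends only on \S\ref{def}.

\section{Refined partial Hasse invariants} \label{sec1}

\subsection{Definition} \label{def}

Let $S$ be a scheme over the residue field of $L$, and $G$ a $p$-divisible group of height $fh$ over $S$ with an action of $O_L$. We use the following standard facts (\cite[\S\S 3.3, 4.2, 5.3]{BBM}, \cite[\S 3.1]{EV}). The contravariant Dieudonn\'e crystal of $G$, evaluated at $S$, is a sum $\E = \bigoplus_i \E_i$ of locally free sheaves of rank $h$, where $O_L$ acts on $\E_i$ through the $i$-th power of Frobenius. The Hodge filtration is a locally direct factor $\F_i \subset \E_i$, with
$$\F_i = \omega_{G,i}, \qquad \E_i/\F_i = \omega_{G^D,i}^\vee .$$
We assume that $\F_i$ has constant rank $d_i$. The maps $V : \E_{i+1} \to \E_i^{(p)}$ and $F : \E_i^{(p)} \to \E_{i+1}$ satisfy
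$$\I V = \Ker F = \F_i^{(p)}, \qquad \Ker V = \I F =: \wF_{i+1}.$$
These data are functorial in $G$ and commute with base change. Over a perfect field, $\E$ is the reduction modulo $p$ of the classical Dieudonn\'e module.

Throughout, $\delta$ is one of the integers $d_i$, with $0<\delta<h$, and $m_i = \min(d_i,\delta)$.

\begin{defi} \label{adequate}
A \emph{$\delta$-filtration} consists of locally direct factors $\F_i^- \subset \F_i \subset \F_i^+ \subset \E_i$, for every $i$, such that $\F_i/\F_i^-$ has rank $m_i$ and $\E_i/\F_i^+$ has rank $\delta-m_i$. Its \emph{refined conjugate filtration} is
$$\G_{i+1} = \begin{cases} V^{-1}\big((\F_i^-)^{(p)}\big) & \text{if } d_i \geq \delta, \\ F\big((\F_i^+)^{(p)}\big) & \text{if } d_i \leq \delta. \end{cases}$$
The $\delta$-filtration is \emph{adequate} if $\F_i^- \subset \G_i \subset \F_i^+$ for every $i$.
\end{defi}

The ranks force $\F_i^+ = \E_i$ if $d_i \geq \delta$, and $\F_i^- = 0$ if $d_i \leq \delta$. When $d_i=\delta$, both formulas give $\wF_{i+1}$. In all cases there is an exact sequence
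$$0 \to (\E_i/\F_i^+)^{(p)} \xrightarrow{F} \E_{i+1}/\G_{i+1} \xrightarrow{V} (\F_i/\F_i^-)^{(p)} \to 0 .$$
Hence $\G_{i+1}$ is a locally direct factor of corank $\delta$. Setting $\Li_i = \det(\F_i/\F_i^-) \otimes \det(\E_i/\F_i^+)$, we get an isomorphism $\det(\E_{i+1}/\G_{i+1}) \simeq \Li_i^p$, given by
\begin{equation} \label{formula}
x_1 \wedge \dots \wedge x_{m_i} \wedge Fy_1 \wedge \dots \wedge Fy_{\delta-m_i} \mapsto (Vx_1 \wedge \dots \wedge Vx_{m_i}) \otimes (y_1 \wedge \dots \wedge y_{\delta-m_i}).
\end{equation}

Fix an adequate $\delta$-filtration. The natural maps
$$H_i : \F_i/\F_i^- \to \F_i^+/\G_i, \qquad H_i' : \G_i/\F_i^- \to \F_i^+/\F_i$$
each have a source and a target of equal rank. They have the same determinant, since both determinants are identified with that of the sum map $\F_i/\F_i^- \oplus \G_i/\F_i^- \to \F_i^+/\F_i^-$ (this remark is \cite[Proposition 2.1.3]{Bi1}).

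\begin{defi} \label{hasse}
The \emph{refined partial Hasse invariant} $h_i \in H^0(S,\Li_{i-1}^p \Li_i^{-1})$ is $\det H_i$ tensored with the identity of $\det(\E_i/\F_i^+)$. In other words, it is the map $\Li_i \to \det(\E_i/\G_i) \simeq \Li_{i-1}^p$ given by the wedge product.
\end{defi}

\begin{rema} \label{compare}
In \cite[Hypotheses 1.1.1 and 1.1.2]{Bi1}, one is given nested sheaves $\F_i^{[j]}$ for all the values $\delta_j$ of $\delta$ at once. For $\delta=\delta_j$, take $\F_i^- = \F_i^{[j]}$ if $d_i \geq \delta$, and $\F_i^+ = \F_i^{[j]}$ otherwise. This is an adequate $\delta$-filtration, with $\G_i = \wF_i^{[j]}$ and $\Li_i = \Li_i^{[j]}$. The map $H_i^{[j]}$ of \cite{Bi1} is $H_i$ in the first case and $H_i'$ in the second, so $h_i = h_i^{[j]}$.
\end{rema}

\subsection{Factorization of the $\mu$-ordinary partial Hasse invariants}

We recall the construction of \cite{BH}, which is the definition adopted in \cite[\S 1.2]{Bi1}. Put
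$$\W_i = \textstyle \bigwedge^{m_i} \F_i \otimes \bigwedge^{\delta-m_i} (\E_i/\F_i).$$
The integer $m_i$ is either $\delta$, or the common rank of $\F_i$ and $\E_{i+1}/\wF_{i+1}$. The usual filtration of an exterior power therefore gives an inclusion $\W_i \subset \bigwedge^\delta \E_i$ and a surjection
$$\theta_{i+1} : \textstyle \bigwedge^\delta \E_{i+1} \to \bigwedge^{m_i} (\E_{i+1}/\wF_{i+1}) \otimes \bigwedge^{\delta-m_i} \wF_{i+1} \simeq \W_i^{(p)}.$$
The map $\theta_{i+1}$ is given by the formula \eqref{formula}, whose left-hand sides generate $\bigwedge^\delta \E_{i+1}$ locally. When $d_i=\delta$, we have $\W_i = \det \F_i$, and $Ha_i(G)$ is by definition the composite
$$\W_i \xrightarrow{\theta_i} \W_{i-1}^{(p)} \xrightarrow{\theta_{i-1}^{(p)}} \W_{i-2}^{(p^2)} \to \dots \to \W_i^{(p^f)}.$$

\begin{theo} \label{factor}
If $d_i=\delta$, then $Ha_i(G) = h_i \cdot h_{i-1}^p \cdots h_{i-f+1}^{p^{f-1}}$.
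\end{theo}

\begin{proof}
Let $q_k : \W_k \to \Li_k$ be the natural projection, and consider the square
$$\xymatrix{ \W_k \ar[r]^-{\theta_k} \ar[d]_{q_k} & \W_{k-1}^{(p)} \ar[d]^{q_{k-1}^{(p)}} \\ \Li_k \ar[r]^-{h_k} & \Li_{k-1}^p }$$
Both paths are the restriction to $\W_k$ of the projection $\bigwedge^\delta \E_k \to \det(\E_k/\G_k) \simeq \Li_{k-1}^p$. For the upper path this is \eqref{formula}, and for the lower one it is Definition \ref{hasse}. Now put side by side the Frobenius twists of the squares for $k=i,i-1,\dots,i-f+1$. The two outer vertical maps are identities, because $d_i=\delta$.
\end{proof}

\section{Compatibility with duality} \label{sec2}

\subsection{The dual filtration}

For $G^D$, the sheaves $\E_i$ and $\F_i$ become $\E_i^\vee$ and $\F_i^\bot$, the Frobenius is $V^\vee$, and the Verschiebung is $F^\vee$ (\cite[\S 5.3]{BBM}).

\begin{theo}
The sheaves $(\F_i^+)^\bot \subset \F_i^\bot \subset (\F_i^-)^\bot$ form an adequate $(h-\delta)$-filtration for $G^D$. The invariants $h_i(G^D)$ and $h_i(G)$ are sections of canonically isomorphic sheaves, and are equal.
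\end{theo}

\begin{proof}
The sheaves have the required ranks. Taking orthogonals exchanges the two formulas of Definition \ref{adequate}, so the refined conjugate filtration of $G^D$ is $\G_i^\bot$, and adequacy follows. The map $H_i'$ for $G^D$ is $\G_i^\bot/(\F_i^+)^\bot \to (\F_i^-)^\bot/\F_i^\bot$. This is the transpose of the map $H_i$ for $G$, and so has the same determinant.
\end{proof}

For $f=1$, the map $H_i$ is $\F \to \E/\wF \simeq \F^{(p)}$, that is $V : \omega_G \to \omega_G^{(p)}$. This case is the compatibility with duality of the classical Hasse invariant.

\section{The canonical filtration} \label{sec3}

Let $K$ be an extension of $L$ with a real valuation $v$ extending the $p$-adic one, normalized by $v(p)=1$. Put $R = O_K/p$; on this ring, $v$ is truncated to $[0,1]$. Completing $K$ changes neither $R$ nor any degree, so we assume $K$ complete. Let $G$ be a $p$-divisible group over $O_K$ with an action of $O_L$. We apply \S\ref{def} to its reduction over $R$.

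\subsection{Degrees and canonical subgroups}

Matrices over $O_K$, and hence over $R$, can be diagonalized by elementary operations. The degree of a module $\bigoplus_l O_K/x_l$, with the $x_l$ non-zero and finite in number, is $\sum_l v(x_l)$.

Let $C \subset G[p]$ be a finite flat $O_L$-stable subgroup of height $f\delta$, that is of order $p^{f\delta}$. The partial degrees of its dual are $\deg_i C^D = \deg \omega_{C^D,i}$ (\cite[\S 2]{Bi2}). Put
$$\eps_i = \deg_i C^D - \max(\delta-d_i,0) = \deg_i C^D - (\delta-m_i).$$

\begin{defi}[{\cite[Definition 4.2.1]{Bi1}}]
The subgroup $C$ is \emph{canonical} if $\sum_i \eps_i < 1/2$, and \emph{strong canonical} if $\sum_i \eps_i < 1/(p+1)$.
\end{defi}

\begin{lemm} \label{twist}
Let $H$ be a square matrix over $R$ whose cokernel has degree $\eps \leq 1-1/p$. Then $v(\det H) = \eps$, and every matrix $X$ over $R$ with $HX=0$ or $XH=0$ satisfies $X^{(p)}=0$.
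\end{lemm}

\begin{proof}
The first claim follows by diagonalizing $H$, since $\eps<1$. Multiplying by the adjugate of $H$ gives $(\det H) X=0$. The entries of $X$ thus have valuation at least $1-\eps \geq 1/p$, and their $p$-th powers vanish in $R$.
\end{proof}

\subsection{The isogeny}

Let $G'=G/C$; a prime will denote the objects attached to $G'$. The quotient map $G \to G'$, and the isogeny $G' \to G$ whose composite with it is $p$, induce maps
$$a : \E_i' \to \E_i, \qquad b : \E_i \to \E_i'.$$
They respect the Hodge filtrations, commute with $F$ and $V$, and satisfy $ba=p=0$. Note that $d_i'=d_i$, since an isogeny induces an isomorphism on $\omega \otimes K$. Put $\N_i = a(\E_i')$.

\begin{lemm} \label{isog}
\begin{enumerate}
\item The module $\N_i$ is the kernel of $b$, and is a direct factor of $\E_i$ of corank $\delta$.
\item There is an isomorphism $\E_i/(\F_i+\N_i) \simeq \omega_{C^D,i}$. In particular $\eps_i \geq 0$.
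\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $M$ and $M'$ be the Dieudonn\'e modules of $G$ and $G'$ over an algebraic closure of the residue field. Then $pM \subset M' \subset M$, and $M/M'$ has length $f\delta$. The injections $F : M_i^{(p)} \to M_{i+1}$ and $F : M_i'^{(p)} \to M'_{i+1}$ both have a cokernel of length $d_i$. The length of $M_i/M_i'$ is therefore independent of $i$, and equal to $\delta$. So $a$ has rank $h-\delta$ and $b$ has rank $\delta$ over the residue field.

Since $R$ is local, $a$ and $b$ have invertible minors of these sizes. Hence $\I a$ contains a direct factor of rank $h-\delta$, and $\Ker b$ is contained in a direct factor of rank $h-\delta$. As $\I a \subset \Ker b$, these four modules coincide.

(2) The exact sequence $0 \to C^D \to G'^D \to G^D \to 0$ shows that $\omega_{C^D,i}$ is the cokernel of $\omega_{G^D,i} \to \omega_{G'^D,i}$, a map of free $O_K$-modules of equal rank. The transposed map has an isomorphic cokernel, as one sees by diagonalizing. This cokernel is killed by $p$, so it can be computed modulo $p$. There the transposed map is $a : \E_i'/\F_i' \to \E_i/\F_i$, whose cokernel is $\E_i/(\F_i+\N_i)$.

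This last module is also the cokernel of $\F_i \to \E_i/\N_i$, a map $R^{d_i} \to R^\delta$. It thus has a free direct factor of rank $\max(\delta-d_i,0)$, whence $\eps_i \geq 0$.
\end{proof}

\subsection{Computation of the partial degrees}

\begin{theo} \label{main}
Assume that $\eps_i \leq 1-1/p$ for every $i$. For any adequate $\delta$-filtration over $R$, and for every $i$, we have
$$\G_i = \N_i \qquad \text{and} \qquad v(h_i) = \eps_i .$$
\end{theo}

\begin{proof}
Suppose that an index $i$ satisfies
\begin{equation} \label{between}
\F_i^- \subset \N_i \subset \F_i^+ .
\end{equation}
We show that $\G_{i+1} = \N_{i+1}$. Since $\N_i$ is a direct factor of corank $\delta$, the natural maps
$$H : \F_i/\F_i^- \to \F_i^+/\N_i, \qquad H' : \N_i/\F_i^- \to \F_i^+/\F_i$$
are given by square matrices. Both have cokernel $Q = \F_i^+/(\F_i+\N_i)$. As $\E_i/\F_i^+$ is free of rank $\delta-m_i$, Lemma \ref{isog} gives $\omega_{C^D,i} \simeq Q \oplus R^{\delta-m_i}$. Thus $\deg Q = \eps_i$, and Lemma \ref{twist} applies to $H$ and $H'$.

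If $d_i \geq \delta$, let $X : \F_i' \to \F_i/\F_i^-$ be induced by $a$. Then $HX=0$, so $X^{(p)}=0$. Therefore
$$V(\N_{i+1}) = a^{(p)}(V\E'_{i+1}) = a^{(p)}(\F_i'^{(p)}) \subset (\F_i^-)^{(p)},$$
that is, $\N_{i+1} \subset \G_{i+1}$.

If $d_i<\delta$, let $X : \F_i^+/\F_i \to \E_i'/\F_i'$ be induced by $b$. Then $XH'=0$, so $X^{(p)}=0$. Therefore
$$b(\G_{i+1}) = F\big(b^{(p)}((\F_i^+)^{(p)})\big) \subset F(\F_i'^{(p)}) = 0,$$
that is, $\G_{i+1} \subset \N_{i+1}$.

In both cases the two modules are direct factors of the same rank, so $\G_{i+1}=\N_{i+1}$. By adequacy, \eqref{between} then holds for $i+1$. Now \eqref{between} is automatic at an index with $d_i=\delta$, where $\F_i^-=0$ and $\F_i^+=\E_i$. Starting there, $f$ steps give $\G_i=\N_i$ for every $i$. The map $H$ is then $H_i$, and $v(h_i) = v(\det H) = \eps_i$.
\end{proof}

This proves the Main Theorem. In the notation of Remark \ref{compare}, we obtain \cite[Theorem 4.3.3 and Corollary 4.3.4]{Bi1} without the word ``strong''.

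\begin{coro}
Let $C$ be a canonical subgroup of height $f\delta_j$. For any adequate filtrations over $R$, and for every $i$,
$$\deg_i C^D = \max(\delta_j-d_i,0) + v(h_i^{[j]}).$$
Neither $v(h_i^{[j]})$ nor the submodule $\wF_i^{[j]} \subset \E_i$ depends on the choice of the filtrations.
\end{coro}

\begin{proof}
The $\eps_i$ are non-negative, so each of them is less than $1/2 \leq 1-1/p$. Theorem \ref{main} applies, and $\eps_i$ and $\N_i$ depend only on $G$ and $C$.
\end{proof}

\begin{rema}
Adequate $\delta$-filtrations always exist over $R$, by the argument of \cite[Theorem 3.1.1]{Bi1}. Start at an index with $d_i=\delta$, where there is no choice and no condition, and go once through the indices. Given $\G_i$, diagonalize $\F_i \to \E_i/\G_i$ if $d_i \geq \delta$: its kernel contains a direct factor $\F_i^-$ of rank $d_i-\delta$. If $d_i<\delta$, diagonalize $\G_i \to \E_i/\F_i$: its image lies in a direct factor $\F_i^+/\F_i$ of rank $h-\delta$.

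Under the hypothesis of Theorem \ref{main}, Theorem \ref{factor} therefore gives, for $d_i=\delta$,
$$v(Ha_i(G)) = \min\Big(1, \sum_{k=0}^{f-1} p^k \eps_{i-k}\Big),$$
which is the relation found by Hernandez in \cite{He2}.
\end{rema}

\begin{rema}
The bound $1-1/p$ cannot be improved for the equality $\G_i=\N_i$. Take $f=1$, $h=2$ and $\delta=1$. Then $\G=\Ker V$, and $V(\N) = x^p \F^{(p)}$ with $v(x) = \deg C = 1-\deg C^D$. So $\G=\N$ exactly when $\deg C^D \leq 1-1/p$.
\end{rema}

\end{document}
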